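\documentclass{amsproc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\T}{{\mathsf{T}}}
\newcommand{\La}{\Lambda}
\newcommand{\Lb}{\overline{\Lambda}}

\begin{document}

\title{Extreme tensor products of Euclidean lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using lattices that lie between two Barnes-Wall lattices we construct a family of lattices all of whose tensor products over $\Z$ are extreme. It has members in every sufficiently large rank, and infinitely many of them are even unimodular.
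\end{abstract}

\maketitle

\section{Introduction}

The paper \cite{CN} by Coulangeon and Nebe contrasts two kinds of tensor products. Hermitian ones give very dense lattices, such as the extremal even unimodular lattice of dimension 72 in \cite{dim72} and, more recently, those of dimension 88 in \cite{Sak}. Over $\Z$, they prove that a product of two lattices of rank at least 2 is not even a local maximum of the density if one factor has rank at most 43. This leaves open whether a tensor product over $\Z$ can ever be a local maximum.

The present paper shows that the obstruction exists only in small rank. There are lattices $L_\ell$ of rank $\ell$, one for each sufficiently large $\ell$, such that \textit{every} product $L_{\ell_1}\otimes\dots\otimes L_{\ell_k}$ is a local maximum of the density (Theorem \ref{main}). They may be chosen with Hermite invariant linear in $\ell$. If $\ell$ is divisible by a certain fixed integer, they may instead be chosen even unimodular.

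Let $L$ be a lattice in a Euclidean space $(V,x\cdot y)$, with dual lattice $L^*$. The \textit{norm} of $x$ is $|x|^2=x\cdot x$. We write $\min L$ for the least norm of a non zero vector of $L$, and $S(L)$ for the set of vectors attaining it. The \textit{Hermite invariant} of a lattice of rank $\ell$ is
$$\gamma(L):=\min L/(\det L)^{1/\ell},$$
and $\gamma_\ell$ is its maximum. Lattices where $\gamma$ has a local maximum are called \textit{extreme}. They are in particular \textit{perfect}: the $xx^\T$ with $x\in S(L)$ span all symmetric endomorphisms of $V$.

The \textit{split} vectors $x\otimes y$ do not suffice to make a product perfect. For factors of ranks $\ell$ and $m$ one needs at least $\binom{\ell}{2}\binom{m}{2}$ pairs of non split minimal vectors. Kitaoka \cite{kitaoka} proved that there are none if $\ell\leq 43$. Steinberg's theorem \cite[Chapter II, Theorem 9.6]{MH} shows that they occur in large rank, but does not determine them. To our knowledge no perfect product of two lattices of rank at least 2 was known.

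Our factors are assembled from one lattice lying between two Barnes-Wall lattices. Lattices of this kind were studied by Hu and Nebe \cite{HN}, who found examples with the same minimum as the smaller of the two. We show that every lattice $L$ with this property satisfies $\min (L\otimes X)=\min L\min X$ for all $X$. We then choose $L$ so that large root systems of non split vectors attain the minimum of $L\otimes L$.

Section 2 gives a criterion for a tensor product to be extreme, and Section 3 collects facts on Barnes-Wall lattices. The lattice $L$ is found in Section 4 and the main theorem is proved in Section 5. That section ends with extreme products in which no minimal vector is split. Our ranks are very large (Theorem \ref{main} covers all $\ell\geq 2^{189}$). We do not determine the least rank of a factor of an extreme product, and we obtain no new extremal lattice.

\section{A criterion for tensor products over $\Z$}

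All tensor products are taken over $\Z$. We identify $L\otimes X$ with $\Hom(L^*,X)$, so that $|z|^2=\Tr(zz^\T)$. The \textit{rank} of $z$ is its rank as a linear map. We rely on three classical results.

{\bf Fact 1:} (Korkine-Zolotareff and Voronoi, see \cite[Section 3.4]{Martinet}) A lattice $L$ is extreme if and only if $u=0$ is the only symmetric endomorphism of trace $0$ with $u(x)\cdot x\geq 0$ for all $x\in S(L)$.

{\bf Fact 2:} (\cite[Theorem 7.1.1]{kitaoka}) If $L$ has rank at most $43$, then all minimal vectors of $L\otimes X$ are split. Passing to sublattices, we get $|z|^2\geq\min L\min X$ for arbitrary $L$, $X$ and every non zero $z\in L\otimes X$ of rank at most $43$.

{\bf Fact 3:} (\cite{Bl}) One has $\gamma_r\leq\frac{2}{\pi}\Gamma(2+r/2)^{2/r}$. In particular $\gamma_r\leq r/4$ for $r\geq 44$.

\begin{definition}
A lattice $L$ is \textit{multiplicative} if $\min(L\otimes X)=\min L\min X$ for all lattices $X$. A \textit{$D$-system} of a Euclidean space $W$ of dimension at least $3$ is a set $\{\pm b_i\pm b_j\mid i\neq j\}$, where $(b_i)$ is an orthogonal basis of $W$ whose vectors have equal norms.
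\end{definition}

For a subspace $W$ let $p_W$ be the orthogonal projection onto $W$. Let $\Sym(W)$ and $\Alt(W)$ be the spaces of symmetric and skew-symmetric endomorphisms of $W$, extended by zero on $W^\perp$. As $x$ runs through a $D$-system of $W$, the $xx^\T$ span $\Sym(W)$ and their sum is a positive multiple of $p_W$. So by Fact 1 a lattice is extreme if its minimal vectors include a $D$-system of the whole space.

\begin{prop}\label{crit}
Let $\mathcal F$ be a family of multiplicative lattices of minimum $\mu$. Suppose that each $L\in\mathcal F$ comes with a set $\mathcal W_L$ of subspaces of $\R L$ such that
\begin{itemize}
\item[(a)] $S(L)$ contains a $D$-system of $\R L$;
\item[(b)] $\Alt(\R L)$ is the sum of the $\Alt(W)$, $W\in\mathcal W_L$;
\item[(c)] for all $L,L'\in\mathcal F$, equal or not, and all $W\in\mathcal W_L$, $W'\in\mathcal W_{L'}$, the lattice $L\otimes L'$ contains a $D$-system of $W\otimes W'$ with vectors of norm $\mu^2$.
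\end{itemize}
Then $L_1\otimes\dots\otimes L_k$ is extreme for all $k\geq1$ and all $L_1,\dots,L_k\in\mathcal F$.
\end{prop}

\begin{proof}
The product has minimum $\mu^k$. Put $V_i=\R L_i$, and let $u$ be symmetric of trace $0$ with $u(z)\cdot z\geq0$ for all minimal vectors $z$.

Partition $\{1,\dots,k\}$ into blocks of size one or two. Put $W_i=V_i$ if $\{i\}$ is a block, and choose $W_i\in\mathcal W_{L_i}$ otherwise. For each block $B$, condition (a) or (c) provides a $D$-system of $W_B=\bigotimes_{i\in B}W_i$. The tensor products $z$ of one vector from each system are minimal vectors. The sum of $u(z)\cdot z$ over them is a positive multiple of $\Tr\bigl(u\,(p_{W_1}\otimes\dots\otimes p_{W_k})\bigr)$. If this trace vanishes, then every term vanishes, and hence
\begin{equation}\label{orth}
u\perp\bigotimes_B\Sym(W_B).
\end{equation}

For the partition into singletons the trace is $\Tr u=0$, so $u\perp\bigotimes_i\Sym(V_i)$. This space contains every $p_{W_1}\otimes\dots\otimes p_{W_k}$. Therefore (\ref{orth}) holds for all partitions and all choices of the $W_i$. Now $\Sym(W\otimes W')$ contains $\Alt(W)\otimes\Alt(W')$. By (b), $u$ is thus orthogonal to every tensor product of spaces $\Sym(V_i)$ and $\Alt(V_i)$ with an even number of the latter. These span $\Sym(V_1\otimes\dots\otimes V_k)$, whence $u=0$.
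\end{proof}

\section{Preliminaries on Barnes-Wall lattices}

Let $t\geq2$, $n=2^t$ and $\Omega=\F_2^t$, and let $V=\R^\Omega$ have orthonormal basis $(e_\xi)$. A \textit{flat} is an affine subspace $F$ of $\Omega$, and $e_F=\sum_{\xi\in F}e_\xi$. For $i\in\Z$ define the \textit{Barnes-Wall lattice}
$$\La_i:=\langle\, 2^ae_F\mid a\in\Z,\ F\mbox{ a flat},\ 2a+\dim F\geq i\,\rangle_\Z .$$
Then $\La_{i+1}\subset\La_i$ and $\La_{i+2}=2\La_i$.

For $1\leq k\leq t$ let $g_k$ be the isometry of $V$ induced by translation by the $k$-th basis vector of $\Omega$, and put $g_{t+k}e_\xi=(-1)^{\xi_k}e_\xi$. These $2t$ involutions commute, except that $g_k$ and $g_{t+k}$ anticommute. They generate the extraspecial group
$$E=\{\pm g_I\mid I\subset\{1,\dots,2t\}\},\qquad g_I=\prod_{k\in I}g_k,$$
where products are taken in increasing order. The $g_I$ have norm $n$ and form an orthogonal basis of $\End(V)$. So only scalars commute with $E$, and for $x\in V$
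\begin{equation}\label{mean}
\frac{1}{|E|}\sum_{g\in E}(gx)(gx)^\T=\frac{|x|^2}{n}\,\mathrm{id}.
\end{equation}

The next lemma is classical (see \cite{BW} and \cite{Griess}). We include a proof in our normalisation.

\begin{lemma}\label{bw}
\begin{itemize}
\item[(a)] $(g-1)\La_i\subset\La_{i+1}$ for all $g\in E$, and all $\La_i$ are similar.
\item[(b)] $\La_i^*=\La_{t-1-i}$.
\item[(c)] $\min\La_i=2^i$, and $S(\La_i)$ generates $\La_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k\leq t$. The vector $(1+g_k)e_F$ is $2e_F$ or $e_{F'}$ with $\dim F'=\dim F+1$. The vector $(1-g_{t+k})e_F$ is $0$ or $2e_{F'}$ with $\dim F'\geq\dim F-1$. So $E$ preserves $\La_i$ and acts trivially on $\La_i/\La_{i+1}$. If $g^2=-1$, then $g-1$ doubles norms, and $(g-1)^2=-2g$ forces $(g-1)\La_i=\La_{i+1}$.

(b) Take generators $2^ae_F$ of $\La_i$ and $2^{a'}e_{F'}$ of $\La_{t-1-i}$, and put $d=\dim F+\dim F'-t$. Their inner product is a multiple of $2^{a+a'+\max(0,d)}$. This exponent is an integer and is at least $a+a'+d/2\geq-1/2$. Hence $\La_{t-1-i}\subset\La_i^*$. The $e_F$ for the $n$ coordinate subspaces $F$ form a basis of $\Z^\Omega$, so $\La_i$ has covolume at most $\prod_F2^{\lceil (i-\dim F)/2\rceil}$. Pairing $F$ with its complementary coordinate subspace shows that the bounds for $i$ and $t-1-i$ have product $1$. The inclusion is therefore an equality.

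(c) For even $i$ each generator is a sum of generators of norm $2^i$. By (a), $\La_i$ is generated by vectors of norm $2^i$ for all $i$. Now let $x\in\La_i\setminus\La_{i+1}$. By (b) some $y\in\La_{t-2-i}$ of norm $2^{t-2-i}$ has $x\cdot y\in\frac12+\Z$. By (a) the same holds for every $gy$. So (\ref{mean}) gives $|x|^2|y|^2\geq n/4$, that is $|x|^2\geq2^i$.
\end{proof}

\subsection{Operators with small denominators.}

Let $R$ be the $\Z$-span of $E$. The products $\pi_I=\prod_{k\in I}(g_k-1)$ form a basis of $R$. For $0\neq z=\sum a_I\pi_I$ with $a_I\in\Z[\frac12]$ put
$$d(z):=\min_I\,(2v_2(a_I)+|I|),$$
where $v_2$ is the $2$-adic valuation. Then $z\La_i\subset\La_{i+d(z)}$ for all $i$. Write $\Lb_i=\La_i/\La_{i+1}$. The following proof uses the known description of these quotients as spin modules (see \cite{HN}), which we rederive.

\begin{lemma}\label{rank}
Let $0\neq z\in2^{-c}R$ and $d=d(z)$. Let $r_i$ be the rank of the induced $\F_2$-linear map $\Lb_i\to\Lb_{i+d}$. Then $r_i+r_{i+1}\geq n/2^{d+2c}$, and either $r_i=0$ or $r_i\geq n/2^{d+2c+2}$.
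\end{lemma}

\begin{proof}
Identify $\Lb_i$ with $\Lb_{i+2}$ through multiplication by $2$. The space $\Lb=\Lb_0\oplus\Lb_1$ has dimension $n$, and $g_k-1$ induces an operator $\theta_k$ on it which maps each summand to the other. The relations in $E$ give $\theta_k^2=0$ and $[\theta_k,\theta_{t+k}]=1$, and all other pairs commute. Put $\theta_I=\prod_{k\in I}\theta_k$.

Call $\theta_k$ and $\theta_{t+k}$ partners. The commutator with the partner of $\theta_k$ sends $\theta_I$ to $\theta_{I\setminus\{k\}}$ if $k\in I$, and to $0$ otherwise. Consider a non empty sum of distinct $\theta_I$ with $|I|\leq e$. Applying the commutators for a largest $I$ turns this sum into the identity. Each commutator at most doubles the rank, so the sum has rank at least $n/2^e$. In particular the $n^2$ operators $\theta_I$ form a basis of $\End(\Lb)$.

The operator $\overline z$ induced by $z$ is the sum of the $\theta_I$ with $2v_2(a_I)+|I|=d$. These have $|I|\leq d+2c$, which proves the first bound. Let $\varepsilon$ be the projection of $\Lb$ onto $\Lb_i$. Both $\varepsilon$ and $\sum_{k\leq t}\theta_k\theta_{t+k}$ have commutator $\theta_l$ with every $\theta_l$, so they differ by a scalar. Hence $\overline z\varepsilon$, which has rank $r_i$, is a possibly empty sum of $\theta_I$ with $|I|\leq d+2c+2$.
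\end{proof}

\subsection{The number of short vectors.}

We only need a crude count, which comes from the BCH bound. Related estimates are proved in \cite{GP}.

\begin{lemma}\label{count}
For $j\geq1$ put $\kappa_j=(t+j+3)^{j+4}$. Then $\La_i$ has at most $2^{\kappa_j}$ vectors of norm less than $2^{i+j}$.
\end{lemma}

\begin{proof}
By similarity we may take $i=t$, so that $\La_i\subset\Z^\Omega$. Identify $\Omega$ with the field $\F_n$. Let $x,x'$ be two of the vectors, congruent modulo $2^a\Z^\Omega$, and put $d=t-2a$. The vector $w=(x-x')/2^a$ has norm less than $2^{d+j+2}$. In particular $x=x'$ if $2a\geq t+j+2$.

For smaller $a\geq0$ let $\Sigma$ be the set of positions where $w$ is odd. Consider the power sums $\sum_{\xi\in\Sigma}\xi^e$ for $0\leq e<2^{d+j+2}$, with $0^0=1$. They are additive in $w$. If all of them vanish, then $\Sigma$ is empty, by Vandermonde's determinant.

For a flat $F$ of codimension less than $d$ we have $2^{-a-1}e_F\in\La_{-1}=\La_t^*$, so $|\Sigma\cap F|$ is even. If $e$ has fewer than $d$ ones in binary, then $\xi^e$ is a polynomial of degree less than $d$ in the coordinates of $\xi$. It is thus a combination of characteristic functions of such flats, and its power sum vanishes. The other $e$ have at most $j+2$ zeros among their $d+j+2$ digits, so there are at most $(t+j+3)^{j+2}$ of them.

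Consequently our vectors in one class modulo $2^a$ fall into at most $n^{(t+j+3)^{j+2}}$ classes modulo $2^{a+1}$. Multiplying over $a$ gives the bound.
\end{proof}

\section{Lattices between two Barnes-Wall lattices.}

A map $\La_i\to X$ of rank one can have norm $2^{t-1-i}\min X$. We show that maps of large rank have at least twice this norm. The last step of the proof compares trace and determinant, as in \cite{kitaoka} and \cite{coul}.

\begin{prop}\label{gap}
Let $X$ be any lattice and let $z\in\Hom(\La_i,X)$ have rank $r\geq44$. Then $|z|^2\geq2^{t-i}\min X$.
\end{prop}

\begin{proof}
Put $m=\min X$ and $N=z\La_i$. Suppose first that $z\La_{i+1}\neq N$. Then $zx\notin z\La_{i+1}$ for some $x\in S(\La_i)$. By Lemma \ref{bw}(a) no $zgx$ with $g\in E$ lies in $z\La_{i+1}$, so all of these vectors have norm at least $m$. Now (\ref{mean}) gives $2^{i-t}|z|^2\geq m$.

Suppose next that $z\La_{i+1}=N$. By (\ref{mean}), for every $x\in S(\La_{i+1})$,
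$$Q:=2^{i+1-t}zz^\T=\frac1{|E|}\sum_{g\in E}(zgx)(zgx)^\T .$$
We regard $Q$ as a positive definite operator on $\R N$ and must show $\Tr Q\geq2m$. Choose $x_1,\dots,x_r\in S(\La_{i+1})$ whose images form a basis of $N/2N$. Since $gx_k-x_k\in2\La_i$, the vectors $zgx_k$ with fixed $k$ are congruent modulo $2N$. If $u\neq\pm u'$ are two of them, then
$$|u|^2+|u'|^2=2\left|\frac{u+u'}2\right|^2+2\left|\frac{u-u'}2\right|^2\geq4m .$$

Assume that for some $k$ no pair $\pm u$ is taken by $zgx_k$ for more than half of the $g\in E$. Then $E$ splits into pairs $\{g,g'\}$ with $zgx_k\neq\pm zg'x_k$, and $\Tr Q\geq2m$ follows.

Otherwise each $k$ has such a majority pair $\pm u_k$. Then $Q-\frac12u_ku_k^\T$ is positive semidefinite, so $u_k\cdot Q^{-1}u_k\leq2$. The $u_k$ are independent modulo $2N$ and hence span a sublattice of rank $r$ of $X$. Hadamard's inequality for the vectors $Q^{-1/2}u_k$ yields
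$$(m/\gamma_r)^r\leq\det(u_k\cdot u_l)\leq2^r\det Q .$$
So $\Tr Q\geq r(\det Q)^{1/r}\geq rm/(2\gamma_r)\geq2m$ by Fact 3.
\end{proof}

Now let $t=2h+2$ and $\mu=2^{h+1}$. Then $\La_h^*=\La_{h+1}$ has minimum $\mu$, and $\mu^2=n$.

\begin{cor}\label{mult}
Every sublattice $L$ of $\La_h$ with $\min L=\mu$ is multiplicative.
\end{cor}

\begin{proof}
We have $L\otimes X\subset\Hom(\La_{h+1},X)$. Use Fact 2 for vectors of rank at most $43$ and Proposition \ref{gap} for the others.
\end{proof}

The non split minimal vectors will come from the groups
$$\mathcal Z_c:=\{z\in2^{-c}R\mid z\La_i\subset\La_i\mbox{ for all }i\}.$$
They are stable under transposition by Lemma \ref{bw}(b), and $\mathcal Z_c\mathcal Z_{c'}\subset\mathcal Z_{c+c'}$.

\begin{prop}\label{exist}
Fix $c\geq1$. For all large even $t$ there is a lattice $Y$ with $\La_{h+1}\subset Y\subset\La_h$ such that $\min Y^*=\mu$ and $\mathcal Z_cY\subset Y^*$.
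\end{prop}

\begin{proof}
Put $\kappa=\kappa_1$, $s=3\kappa$, $\Delta=(2t+1)^{2c}$ and $\rho=n/4^{c+1}$. Take $t$ so large that
\begin{equation}\label{large}
\rho\geq4s\Delta .
\end{equation}
In particular $h\geq c$. The space $\Lb_h$ carries the non degenerate symmetric form $\beta(x,y)=2x\cdot y \bmod 2$. Let $\mathcal G$ be the image of $\mathcal Z_c$ in $\End(\Lb_h)$. It contains $1$ and is closed under taking adjoints. By Lemma \ref{rank} every non zero $z\in\mathcal Z_c$ has $d(z)\geq0$. So $z$ acts as a sum of $\theta_I$ with $|I|\leq2c$. Hence $\dim\mathcal G\leq\Delta$, and by the same lemma non zero elements of $\mathcal G$ have rank at least $\rho$.

Let $\mathcal Q$ be the space of quadratic forms $q_\varphi(y)=\beta(y,\varphi y)$, $\varphi\in\mathcal G$. A generator $y=2^ae_F$ of $\La_h$ has $y\cdot gy\in\{0,\pm|y|^2\}\subset2^h\Z$ for all $g\in E$. So each $q_\varphi$ vanishes on a spanning set of $\Lb_h$, and $q_\varphi$ is zero if it is additive. Its polar form is given by $\varphi+\varphi^*\in\mathcal G$. Therefore every non zero $q\in\mathcal Q$ has a polar form of rank at least $\rho$.

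Let $\mathcal B\subset\Lb_h$ be the set of classes of the non zero vectors of norm less than $\mu$. Then $0\notin\mathcal B$, and $|\mathcal B|\leq2^\kappa$ by Lemma \ref{count}. For $0\leq k\leq s$ we construct a subspace $U$ of dimension at most $k$ with
\begin{equation}\label{ind}
\beta(U,\mathcal GU)=0,\qquad \mathcal GU\cap\mathcal B=\emptyset,\qquad |U^\perp\cap\mathcal B|\leq(3/4)^k2^\kappa .
\end{equation}
Here $\mathcal GU$ denotes the span of the images of $U$. For $k=s$ the last bound is less than $1$. The preimage $Y$ of $U$ then has the required properties, because $Y^*$ is the preimage of $U^\perp$.

Start with $U=0$, and suppose that $U$ satisfies (\ref{ind}) for some $k<s$. The space $W=(\mathcal GU)^\perp$ has codimension at most $s\Delta$. Let $W_0$ be the set of common zeros of $\mathcal Q$ in $W$. On $W$ a non zero $q\in\mathcal Q$ has polar rank at least $\rho-2s\Delta\geq2s\Delta$. By the usual evaluation of quadratic Gauss sums, the mean of $(-1)^{q+\lambda}$ on $W$ has absolute value at most $2^{-s\Delta}$, for every linear form $\lambda$ on $W$. Summing over $q\in\mathcal Q$ shows that
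$$\frac{|\mathcal Q|}{|W|}\sum_{y\in W_0}(-1)^{\lambda(y)}$$
is within $1/4$ of $1$ if $\lambda=0$, and within $1/4$ of $0$ otherwise. So $|W_0|\geq2^{-\Delta-1}|W|$, and a non zero $\lambda$ vanishes on at most $2/3$ of $W_0$.

Choose $y\in W_0$ uniformly at random and put $U'=U+\F_2y$. Then $\beta(U',\mathcal GU')=0$. No $x\in\mathcal B$ lies in $\mathcal GU=W^\perp$, so each is orthogonal to $y$ with probability at most $2/3$. By Markov's inequality, $U'$ satisfies the third condition of (\ref{ind}) for $k+1$ with probability at least $1/9$.

The second condition fails only if $\varphi y\in x+\mathcal GU$ for some $x\in\mathcal B$ and some non zero $\varphi\in\mathcal G$. The map $W\to\Lb_h/\mathcal GU$ induced by $\varphi$ has rank at least $\rho-2s\Delta\geq2s\Delta$. So this happens with probability at most
$$2^{\Delta+1}\cdot2^{\Delta+\kappa}\cdot2^{-2s\Delta}<1/9 .$$
Some $y$ therefore satisfies all three conditions.
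\end{proof}

\section{Extreme tensor products.}

We apply Proposition \ref{exist} with $c=7$ and one fixed $t\equiv2\pmod4$, so that $h$ is even. For instance $t=182$ satisfies (\ref{large}).

Write $\Omega=\F_2\times C$ with $C=\F_2^{t-1}$, so that $V=\R^C\oplus\R^C$. The ring $\mathcal O$ of integral $2\times2$ matrices with even sum of entries acts on $V$ and is stable under transposition. It is spanned by elements of $E$, the operators $\frac12(1\pm g_1)(1\pm g_{t+1})$ and their transposes. So $\mathcal O\subset\mathcal Z_1$. Put
$$L:=(\mathcal OY)^*.$$
Then $\mathcal OL=L$ and $\La_{h+1}\subset L\subset Y^*$. Thus $L$ has minimum $\mu$, and it is multiplicative by Corollary \ref{mult}. Since $\mathcal O\mathcal Z_5\mathcal O\subset\mathcal Z_7$, we also have
\begin{equation}\label{glue}
\mathcal Z_5\subset\Hom(L^*,L)=L\otimes L .
\end{equation}

\begin{lemma}\label{roots}
Let $F,F'$ be flats of codimension $3$. Then $(L\cap\R^{F'})\otimes(L\cap\R^{F})$ contains a $D$-system of $\R^{F'}\otimes\R^{F}$ with vectors of norm $\mu^2$.
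\end{lemma}

\begin{proof}
Let $H$ be the intersection of the directions of $F$ and $F'$, so $|H|\geq n/64$. Choose affine bijections from $\F_2^{t-3}$ to $F$ and to $F'$ such that the resulting map $F'\to F$ commutes with translations by $H$. They give isometric embeddings $\iota,\iota'$ of $\R^{n/8}$ in $V$. Let $E'$ and $\La'_i$ be the group and the lattices of Section 3 for $t-3$. The maps
$$b_g=2\,\iota\, g\,\iota'^{\T}\qquad(g\in E')$$
have norm $n/2$, and up to sign they form an orthogonal basis of $\Hom(\R^{F'},\R^F)$. We claim that $b_g\pm b_{g'}\in\mathcal Z_5$.

From the generators we see that $\iota'^{\T}\La_i\subset\La'_{i-3}$ and $\iota\La'_i\subset\La_i$. By Lemma \ref{bw}(a), $2(g\pm g')\La'_{i-3}\subset\La'_i$. So $b_g\pm b_{g'}$ maps each $\La_i$ into itself.

For $\xi\in F'$ we have $b_ge_\xi=2(-1)^{f(\xi)}e_{\psi(\xi)}$, where $f$ and $\psi$ are affine and $\psi$ commutes with translations by $H$. Hence $b_g\cdot g_I$ is twice the sum of an affine sign function over a union of cosets of $H$. It is therefore a multiple of $2|H|$, and the coefficient $(b_g\cdot g_I)/n$ of $g_I$ in $b_g$ lies in $2^{-5}\Z$. This proves the claim.

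The lemma now follows from (\ref{glue}), since $L\cap\R^F$ and $L\cap\R^{F'}$ are direct summands of $L$ which span $\R^F$ and $\R^{F'}$.
\end{proof}

To pass to other ranks put
$$A:=\{x\in\R^C\mid(x,x)\in L\},\qquad A':=\{x\in\R^C\mid(x,0)\in L\}.$$
As $\mathcal OL=L$, a vector $(x,x')\in L$ gives $(x,x),(x',x'),(x+x',0)\in L$. Conversely $(x,x')=(x+x',0)+(-x',x')$. Hence $A'\subset A$ and $L=\{(x,x')\in A^2\mid x+x'\in A'\}$. For a finite set $J$ with $|J|\geq2$ define
$$M_J:=\Bigl\{(x_j)\in A^J\ \Big|\ \sum_jx_j\in A'\Bigr\}\subset\R^{J\times C}.$$
For $j\neq j'$ we identify $\{j,j'\}\times C$ with $\Omega$. The section of $M_J$ on these coordinates is $L$.

Call $P\subset J\times C$ \textit{admissible} if each of its fibres over $J$ is $C$ or the complement of a proper linear subspace of $C$. For such $P$ put $M_P:=M_J\cap\R^P$.

\begin{theorem}\label{main}
Let $\mathcal F$ be the family of all multiplicative lattices $N$ of minimum $\mu$ with $M_P\subset N\subset\R^P$ for some admissible $P$. Then $N_1\otimes\dots\otimes N_k$ is extreme for all $k\geq1$ and all $N_1,\dots,N_k\in\mathcal F$. The family contains every $M_P$, and hence a lattice of every rank $\ell\geq n_0:=t2^{t-1}$.
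\end{theorem}

\begin{proof}
We apply Proposition \ref{crit}. Let $\mathcal W_N$ consist of the spaces $\R^F$, where $F\subset P$ is a flat of codimension $3$ in some $\{j,j'\}\times C$. Any two distinct points $\omega,\omega'\in P$ lie in such a copy of $\Omega$.
\begin{itemize}
\item The vectors $2^{h/2}(\pm e_\omega\pm e_{\omega'})$ lie in $\La_{h+1}\subset L$ and have norm $\mu$. This gives (a).
\item By admissibility there are hyperplanes $H,H'$ of $C$ such that $\omega+H$ and $\omega'+H'$ lie in $P$. The set $\{\omega,\omega'\}+(H\cap H')\subset P$ is a flat of dimension at least $t-3$. It contains a flat of dimension $t-3$ through $\omega$ and $\omega'$. This gives (b).
\item Lemma \ref{roots} gives (c).
\end{itemize}

Next let $0\neq z=(z_j)\in M_J\otimes X$. Then $(z_j,z_j)\in L\otimes X$, so each non zero $z_j$ has norm at least $\frac12\mu\min X$. If only one $z_j$ is non zero, then $(z_j,0)\in L\otimes X$. In either case $|z|^2\geq\mu\min X$, so $M_P\in\mathcal F$.

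Finally let $\ell\geq n_0$ and take $|J|=\lceil\ell/|C|\rceil\geq t$. Then $|J||C|-\ell$ is a sum of fewer than $t$ powers of $2$, each less than $|C|$. Removing subspaces of these sizes from distinct fibres gives an admissible $P$ with $|P|=\ell$.
\end{proof}

\subsection{An application to dense and to unimodular lattices.}

In this subsection we multiply $A$, $A'$ and all members of $\mathcal F$ by $2^{t+1}$, and call the new minimum $\nu$. With $q=2^{2t+1}$ we then have
$$q\Z^C\subset A'\subset A\subset2\Z^C,\qquad q\Z^P\subset M_P\subset2\Z^P .$$
Further members of $\mathcal F$ come from a support argument of the kind used in \cite{HR}.

\begin{lemma}\label{over}
Let $p$ be a prime and $N$ a lattice with $M_P\subset N\subset\Z[\frac1p]^P$. Suppose that each $x\in N\setminus M_P$ has at least $p^{2j}\nu$ non zero coordinates, where $p^j$ is the common denominator of $x$. Then $N\in\mathcal F$.
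\end{lemma}

\begin{proof}
Let $z=(z_\omega)_{\omega\in P}$ lie in $N\otimes X$ but not in $M_P\otimes X$. The vectors $(f\cdot z_\omega)_\omega$ with $f\in X^*$ lie in $N$, and not all of them lie in $M_P$. Among those outside $M_P$ take one with the largest denominator $p^j$. Then all $z_\omega$ lie in $p^{-j}X$, and at least $p^{2j}\nu$ of them are non zero. So $|z|^2\geq\nu\min X$.
\end{proof}

\begin{cor}\label{dense}
There are $\delta>0$ and lattices $L_\ell$ of rank $\ell$, for all $\ell\geq n_0$, such that every product $L_{\ell_1}\otimes\dots\otimes L_{\ell_k}$ is extreme and has Hermite invariant at least $\delta^k\ell_1\cdots\ell_k$.
\end{cor}

\begin{proof}
The Hermite invariant of a product of multiplicative lattices is the product of their invariants. So it suffices to find $L_\ell\in\mathcal F$ with $\gamma(L_\ell)\geq\delta\ell$. We use a ternary form of Construction D (see \cite{BS}).

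Take $P$ admissible with $|P|=\ell$. Put $d_j=9^j\nu$, and let $r\geq0$ be least with $d_{r+1}>\ell/2$. Choose linear codes $\mathcal C_r\subset\dots\subset\mathcal C_1\subset\F_3^P$ in this order, with $\mathcal C_j$ maximal of minimum distance at least $d_j$. By maximality every word is within distance $d_j-1$ of $\mathcal C_j$, so
$$|\mathcal C_j|\geq3^\ell(2e\ell/d_j)^{-d_j}.$$
Put $k_j=\dim\mathcal C_j$ and choose $b_1,b_2,\ldots\in\Z^P$ such that the first $k_j$ reduce to a basis of $\mathcal C_j$. Define
$$L_\ell:=M_P+\sum_{j=1}^r3^{-j}q\,\langle b_1,\dots,b_{k_j}\rangle_\Z .$$
An $x\in L_\ell\setminus M_P$ has denominator $3^j$ with $1\leq j\leq r$, and $3^jx$ reduces to a non zero word of $\mathcal C_j$. So $L_\ell\in\mathcal F$ by Lemma \ref{over}. Moreover $[L_\ell:M_P]=\prod_j|\mathcal C_j|$, whence
$$(\det L_\ell)^{1/\ell}\leq q^29^{-r}\prod_{j=1}^r(2e\ell/d_j)^{2d_j/\ell}.$$
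The product is bounded by an absolute constant, because $d_j/\ell\leq9^{j-r}/2$. Since $9^r\nu>\ell/18$, the bound on $\gamma(L_\ell)$ follows.
\end{proof}

\begin{cor}\label{unimod}
There is an integer $n_1$ such that $\mathcal F$ contains an even unimodular lattice of every rank divisible by $n_1$. In particular there are even unimodular lattices all of whose tensor powers are extreme.
\end{cor}

\begin{proof}
Put $K=q^2\nu$, choose $b$ with $2^{b-2K}\geq2q^2$, and let $n_1=2^b|C|$. Take $J=J'\times\F_2^b$ for any non empty finite set $J'$, and $P=J\times C$. Let $\mathcal C\subset\Z^J$ be spanned by the characteristic functions of the sets $\{j'\}\times F$, where $F$ is a flat of codimension at most $K$ in $\F_2^b$. Then $\mathbf 1\in\mathcal C$, and all inner products in $\mathcal C$ are divisible by $2q^2$. The group
$$H:=\mathcal C\otimes A^*+\mathbf 1\otimes A'^{*}$$
lies in $M_J^*$ and in $\mathcal C\otimes q^{-1}\Z^C$. Hence $M_J+H$ is even.

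Let $N$ be a maximal even lattice in $\Q^P$ containing $M_J+H$. The maximal even lattices of a rational quadratic space are everywhere locally isometric (\cite[Theorem 91:2]{OM}). As $8$ divides $|P|$, the unimodular lattice $D_{|P|}^+$ is one of them. So $N$ is unimodular, and $N\subset M_J^*\subset q^{-1}\Z^P$.

Suppose that $x=(x_j)\in N$ has fewer than $K$ non zero coordinates. For each $j$ with $x_j\neq0$, some element of $\mathcal C$ is $1$ at $j$ and $0$ at all other such indices. Since $x\cdot H\subset\Z$, we get $x_j\in A$ for all $j$, and $\sum x_j\in A'$. Thus $x\in M_J$, and Lemma \ref{over} applies with $p=2$.
\end{proof}

\subsection{Extreme products without split minimal vectors.}

In the products above, split and non split vectors share the minimum. A variation of the construction shows that the split vectors can be longer by any factor. Here $t$ varies again.

\begin{theorem}\label{nosplit}
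Let $j\geq2$. For all large $t$ there are lattices $L$ and $M$ of rank $n=2^t$ such that $L\otimes M$ is extreme and
$$\min(L\otimes M)\leq2^{1-j}\min L\min M .$$
\end{theorem}

\begin{proof}
The $D$-system $\{\pm g_I\pm g_{I'}\}$ of $\End(V)$ has vectors of norm $2n$. Its $\Z$-span $\mathfrak m$ has a basis consisting of $2$ and the $\pi_I$ with $I\neq\emptyset$. Put $s=\kappa_j+2$. Choose $y_1,\dots,y_s\in\La_{-j}$ independently and uniformly modulo $\La_0$, and define
$$Y=\La_0+\sum_k\Z y_k,\qquad L=Y^*,\qquad M=\La_1+\sum_k\mathfrak m\,y_k .$$

We have $L\subset\La_{t-1}$. A non zero $x\in\La_{t-1}$ of norm less than $2^{t-1+j}$ is not in $\La_{-j}^*$, so it lies in $L$ with probability at most $2^{-s}$. By Lemma \ref{count}, $\min L\geq2^{j-1}n$ with probability at least $3/4$.

The elements $a\in\mathfrak m$ induce at most $2^{j(2t+1)^j}$ homomorphisms $\La_{-j}/\La_0\to\La_{1-j}/\La_1$, because the $\pi_I$ with $|I|>j$ induce zero. Suppose that $a$ induces a non zero one, so that $d(a)\leq j$. In the notation of Lemma \ref{rank}, its image has order $2^{r_{-j}}$ if $d(a)=j$, and order at least $2^{r_{-j}+r_{1-j}}$ if $d(a)<j$. In both cases the order is at least $2^{n/2^{j+2}}$.

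There are at most $2^{\kappa_j}$ non zero $x\in\La_{1-j}$ of norm less than $2$, and none lies in $\La_1$. Such an $x$ lies in $M$ only if $x\equiv\sum a_ky_k\pmod{\La_1}$ for some $a_k\in\mathfrak m$ which do not all induce zero. So the probability that $\min M<2$ is at most
$$2^{\kappa_j+sj(2t+1)^j-n/2^{j+2}},$$
which tends to $0$ as $t$ grows.

We may therefore fix a choice with $\min L\geq2^{j-1}n$ and $\min M=2$. Let $0\neq z\in L\otimes M=\Hom(Y,M)$. If $z$ has rank at most $43$, then $|z|^2\geq2^jn$ by Fact 2. Otherwise Proposition \ref{gap}, applied to the restriction of $z$ to $\La_0$, gives $|z|^2\geq2n$. Since $\mathfrak mY\subset M$, the minimum of $L\otimes M$ is $2n$, and its minimal vectors include a $D$-system of the whole space. Hence $L\otimes M$ is extreme.
\end{proof}

\end{document}
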